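\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{N-1}}
\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A short proof for the transparent media equation]{A short existence proof for the elliptic\\ nonlinear transparent media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Balducci, Oliva, Petitta and Stapenhorst: on a bounded Lipschitz open set $\Omega\subset\R^N$, the Dirichlet problem for
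$$-\dv\left(|u|^m\frac{Du}{|Du|}\right)=f$$
has a bounded solution without jumps for every $m>0$ and every nonnegative $f\in L^{N,\infty}(\Omega)$. The solution is a limit of $U^{(p-1)/m}$ as $p\to1^+$, where $-\Delta_pU=f$. A single inequality yields the absence of jumps, the identification of the flux and the boundary condition. For data of arbitrary sign the same proof gives a solution which can jump only between opposite values. An example shows that such jumps cannot be avoided, so the jump-free statement for sign-changing data needs this correction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the boundary value problem
\begin{equation}\label{prob}
\begin{cases}
\displaystyle-\dv\left(|u|^m\frac{Du}{|Du|}\right)=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Throughout, $N\ge2$ and $m>0$, the set $\Omega\subset\R^N$ is open, bounded and Lipschitz, and the datum lies in $L^{N,\infty}(\Omega)$.

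\medskip

For $m=0$ the operator is the $1$-Laplacian, and the classical approach is to let $p\to1^+$ in
\begin{equation}\label{plap}
-\Delta_pU=f\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega.
\end{equation}
The solutions of \eqref{plap} tend to zero for small data and blow up for large ones \cite{K,CT,MST1}.

For $m>0$ the operator arises in the study of diffusion in transparent media \cite{ACMM}. Giacomelli, Moll and Petitta \cite{GMP} solved the resolvent equation for bounded nonnegative data and showed that its solutions have no jumps. Balducci, Oliva, Petitta and Stapenhorst \cite[Theorem 3.3]{BOPS} then proved that \eqref{prob} has a bounded solution without jumps for every nonnegative $f\in L^{N,\infty}(\Omega)$, however large. More recently, \cite{MOP} treated a class of equations containing the formally equivalent $-\Delta_1u=m|Du|/u+f/u^m$, assuming in this case that $f$ is locally bounded away from zero.

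The argument of \cite{BOPS}, which adapts that of \cite{GMP}, is the only proof of the full theorem that we know. It solves a viscous regularization by the theory of pseudo-monotone operators and applies Stampacchia's method twice. It then excludes jumps through normal traces on rectifiable sets, and identifies the flux through product rules for pairings. A further passage to the limit, with a family of power test functions, gives the boundary condition.

\medskip

Our purpose is to prove the same theorem without these steps. We keep the approximation \eqref{plap}, which is a convex minimization problem, and follow the quantities
$$u_p=|U|^{\frac{p-1}{m}}\sign U,\qquad z_p=|\nabla U|^{p-2}\nabla U.$$
Three test functions show that, along a sequence $p\to1^+$, they converge to a pair $(u,z)$ such that $u$ is bounded, $|z|\le|u|^m$, $-\dv z=f$, and
\begin{equation}\label{introkey}
a^m|D(u-a)^+|\le\big(z,D(u-a)^+\big)\quad\text{up to the boundary, for all }a>0.
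\end{equation}
Nothing more is needed. Say that $u\ge0$, and let $u^\wedge\le u^\vee$ be its one-sided limits. By \eqref{introkey}, the component $\theta$ of $z$ in the direction of $Du$ is at least $a^m$ whenever $a<u^\vee$. Mollifying the bound $|z|\le u^m$ estimates $\theta$ from above. Together,
$$(u^\vee)^m\le\theta\le\tfrac12\big((u^\vee)^m+(u^\wedge)^m\big).$$
Hence $u$ has no jumps and $\theta=u^m$. The same comparison on $\partial\Omega$ gives the boundary condition.

\medskip

Several of the ingredients are borrowed. The operator in \eqref{prob} is known to be the formal limit of $\Delta_pu^{m/(p-1)}$. This is recalled as a motivation in \cite{BOPS}, where it is attributed to Audrito and V\'azquez \cite{AV}, and our proof makes that limit rigorous. Up to a logarithm, the change of unknown is the one used by Moser \cite{Mo} for the inverse mean curvature flow. Bueno and Ercole \cite{BE} showed that for $f=1$ the number $\|U\|_\infty^{1-p}$ tends to the Cheeger constant, and limits of $(p-1)$-th powers of radial solutions appear in \cite{AA}. The truncation estimate \eqref{est2} is the classical one of \cite{B6}. We obtain a bounded flux from it as in \cite{ABCM,MST2}, except that our truncation level depends on $p$. Finally, the idea that a jump would require more flux than is available comes from \cite{GMP}.

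\medskip

The proof works for data of any sign, and then shows that $|u|$ has no jumps. In \cite[Theorem 6.3]{BOPS} it is asserted that $u$ itself can be taken without jumps. We do not prove that assertion, because it is false: for a suitable smooth datum on an annulus, a jump from $-1$ to $1$ is forced. Theorem \ref{teosign} is the corrected statement.

\medskip

The note is arranged as follows. Section \ref{s.prelim} lists the standard facts that we use, and Section \ref{s.main} states the main theorem. Section \ref{s.approx} contains the estimates for \eqref{plap} and the passage to the limit. The proof is completed in Section \ref{s.proof}. Section \ref{s.sign} deals with sign-changing data and Section \ref{s.example} with the counterexample. No result of \cite{BOPS} or \cite{GMP} is used in the existence proofs.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation}
We write $s^\pm=\max(\pm s,0)$ and $T_a^b(s)=\max(\min(b,s),a)$. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, the outer normal to $\Omega$ is $\nu$, and $\rho_\delta$ is a standard radial mollifier. Functions and vector fields defined on $\Omega$ are extended by zero to $\R^N$.

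\subsection{The datum}
We need two properties of $f\in L^{N,\infty}(\Omega)$. The first is that $f\in L^{3/2}(\Omega)$, since $N\ge2$. The second is that
\begin{equation}\label{Lambda}
\left|\int_\Omega f\phi\right|\le\Lambda\int_\Omega|\nabla\phi|\qquad\text{for all }\phi\in W^{1,1}_0(\Omega).
\end{equation}
From now on $\Lambda$ denotes the least such constant. H\"older's inequality in Lorentz spaces and the Sobolev inequality $\|\phi\|_{L^{N/(N-1),1}(\Omega)}\le\widetilde{\mathcal S}_1\|\nabla\phi\|_1$ (see \cite{AL}) give $\Lambda\le\widetilde{\mathcal S}_1\|f\|_{L^{N,\infty}(\Omega)}$.

\subsection{BV and TBV functions}
Let $v^\vee$ and $v^\wedge$ be the approximate upper and lower limits of a function $v$, and let $S_v^*=\{x\in\Omega:v^\wedge(x)<v^\vee(x)\}$. As in \cite{BOPS}, we set
\begin{align*}
TBV(\Omega)&=\{v\in L^1(\Omega):T_a^b(v),\,T_{-b}^{-a}(v)\in BV(\Omega)\text{ whenever }0<a<b\le\infty\},\\
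DTBV^+(\Omega)&=\{v\in TBV(\Omega):v\ge0,\ \Hn(S_v^*)=0\}.
\end{align*}
We use the compactness of the embedding $BV(\Omega)\subset L^1(\Omega)$, and the $L^1$ lower semicontinuity of $v\mapsto\int_{\R^N}\varphi|Dv|$ for $0\le\varphi\in C_c(\R^N)$. We also use the following properties of a bounded $v\in BV(\Omega)$, which can be found in \cite[Sections 3.7--3.10]{AFP}.
\begin{itemize}
\item[(B1)] For $\Hn$-a.e.\ $x\in\partial\Omega$, the function $v$ converges in mean on $\Omega\cap B_r(x)$, as $r\to0$, to its trace $v^\Omega(x)$. The zero extension of $v$ is in $BV(\R^N)$, and $Dv=-v^\Omega\nu\,\Hn$ on $\partial\Omega$.
\item[(B2)] For $\Hn$-a.e.\ $x\in\Omega$, a hyperplane through $x$ cuts the balls $B_r(x)$ into two halves, on which $v$ converges in mean to $v^\vee(x)$ and to $v^\wedge(x)$ respectively. On $S_v^*$ one has $|Dv|=(v^\vee-v^\wedge)\Hn$. The measure $|Dv|$ vanishes on $\Hn$-null sets and on each set $\{v^\wedge=v^\vee=t\}$, $t\in\R$.
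\item[(B3)] If $\Phi$ is Lipschitz and piecewise $C^1$, then $\Phi(v)\in BV(\Omega)$ and $D\Phi(v)=c\,Dv$ in $\Omega$, where
$$c=\frac{\Phi(v^\vee)-\Phi(v^\wedge)}{v^\vee-v^\wedge}\ \text{ on }S_v^*,\qquad c=\Phi'(v^\vee)\ \text{ elsewhere.}$$
\end{itemize}

Suppose that $u$ is bounded and $V=|u|^mu\in BV(\Omega)$. Then $u\in TBV(\Omega)$ by (B3). Moreover $u$ is a continuous increasing function of $V$, and for bounded functions convergence in mean is preserved by continuous maps. So $u$ has a trace $u^\Omega$ and one-sided limits $u^\vee,u^\wedge$ in the sense of (B1) and (B2). Since $\partial\Omega$ has a tangent plane $\Hn$-a.e., for every continuous $\Psi$ we get
\begin{equation}\label{moll}
\lim_{\delta\to0}\rho_\delta*\big(\Psi(u)\chi_\Omega\big)=
\begin{cases}
\frac12\big(\Psi(u^\vee)+\Psi(u^\wedge)\big)&\Hn\text{-a.e.\ in }\Omega,\\[2pt]
\frac12\Psi(u^\Omega)&\Hn\text{-a.e.\ on }\partial\Omega.
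\end{cases}
\end{equation}

\subsection{Pairing and normal trace}
The existence proof takes only two definitions from Anzellotti's theory \cite{A}. Let $z\in L^\infty(\Omega)^N$ satisfy $-\dv z=f\in L^1(\Omega)$, and put
$$P(g,\varphi)=\int_\Omega g\,(f\varphi-z\cdot\nabla\varphi)\qquad\text{for }g\in L^\infty(\Omega),\ \varphi\in C^1_c(\R^N).$$
For a bounded $g\in BV(\Omega)$, the pairing $(z,Dg)$ is the distribution $\varphi\mapsto P(g,\varphi)$ on $\Omega$. It does not change when a constant is added to $g$. The normal trace is the function $[z,\nu]\in L^\infty(\partial\Omega)$, provided by \cite[Theorem 1.2]{A}, such that
\begin{equation}\label{trace}
P(1,\varphi)=-\int_{\partial\Omega}\varphi\,[z,\nu]\dH\qquad\text{for all }\varphi\in C^1_c(\R^N).
\end{equation}

\section{The main result for nonnegative data}\label{s.main}

The notion of solution is that of \cite[Definition 3.1]{BOPS}.

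\begin{defin}\label{defsol}
Let $0\le f\in L^{N,\infty}(\Omega)$. We call $u\in DTBV^+(\Omega)\cap L^\infty(\Omega)$ a solution of \eqref{prob} if, for some $w\in L^\infty(\Omega)^N$ with $\|w\|_\infty\le1$, the field $z=u^mw$ satisfies
\begin{gather}
-\dv z=f\quad\text{in }\Omega,\label{sol1}\\
\big(z,DT_a^\infty(u)\big)=\frac1{m+1}\big|DT_a^\infty(u)^{m+1}\big|\quad\text{as measures in $\Omega$, for a.e. }a>0,\label{sol2}\\
[z,\nu]=-(u^\Omega)^m\quad\Hn\text{-a.e.\ on }\{u^\Omega>0\}.\label{sol3}
\end{gather}
\end{defin}

\begin{theorem}\label{teo}
For every $m>0$ and every $0\le f\in L^{N,\infty}(\Omega)$, problem \eqref{prob} has a solution $u$ in the sense of Definition \ref{defsol}, with $u^{m+1}\in BV(\Omega)$ and
$$\|u\|_\infty^m=\Lambda\le\widetilde{\mathcal S}_1\|f\|_{L^{N,\infty}(\Omega)}.$$
In particular, $u\not\equiv0$ unless $f\equiv0$.
\end{theorem}

This is \cite[Theorem 3.3]{BOPS} together with the bound of \cite[Lemma 4.4]{BOPS}. In addition we obtain the exact value of $\|u\|_\infty$, and \eqref{sol2} holds for every $a>0$.

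\section{The approximating problems and their estimates}\label{s.approx}

In this section and the next, $f\in L^{N,\infty}(\Omega)$ may have any sign unless we say otherwise.

\subsection{The $p$-Laplace problem}
Let $n\ge1+\frac1m$ be an integer and let $p=1+\frac1n$. By \eqref{Lambda}, the strictly convex functional $\frac1p\int_\Omega|\nabla U|^p-\int_\Omega fU$ is continuous and coercive on $W_0^{1,p}(\Omega)$. Let $U_n$ be its unique minimizer, and set
$$z_n=|\nabla U_n|^{p-2}\nabla U_n,\qquad u_n=|U_n|^{\frac1{mn}}\sign U_n.$$
Then
\begin{equation}\label{powers}
|\nabla U_n|=|z_n|^n,\qquad|U_n|=|u_n|^{mn},\qquad z_n\cdot\nabla U_n=|z_n|^{n+1},
\end{equation}
and the Euler--Lagrange equation is
\begin{equation}\label{EL}
\int_\Omega z_n\cdot\nabla\phi=\int_\Omega f\phi\qquad\text{for all }\phi\in W^{1,p}_0(\Omega).
\end{equation}
If $f\ge0$, then $|U_n|$ is also a minimizer, so $u_n\ge0$. Replacing $f$ by $-f$ changes the signs of $u_n$ and $z_n$. We refer to this fact as \emph{symmetry}.

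\subsection{A priori estimates and the limit function}

\begin{lemma}\label{l.est}
Let $d$ be the diameter of $\Omega$, let $t,a>0$, and let $0\le\varphi\in C^1_c(\R^N)$. Then $g_n=(u_n-a)^+$ belongs to $W_0^{1,p}(\Omega)$, and
\begin{gather}
\|z_n\|_{n+1}\le\Lambda|\Omega|^{\frac1{n+1}},\qquad\big\||u_n|^m\big\|_{n+1}\le d^{\frac1n}\|z_n\|_{n+1},\label{est1}\\
\int_{\{|u_n|^m<t\}}|z_n|^{n+1}\le t^n\|f\|_1,\label{est2}\\
\int_\Omega\varphi|u_n|^m|\nabla g_n|\le\int_\Omega g_n(f\varphi-z_n\cdot\nabla\varphi)+\frac1{mn}\int_\Omega\varphi|u_n|^{m+1}.\label{est3}
\end{gather}
\end{lemma}

\begin{proof}
Take $\phi=U_n$ in \eqref{EL}. By \eqref{Lambda}, \eqref{powers} and H\"older's inequality,
$$\|z_n\|_{n+1}^{n+1}\le\Lambda\int_\Omega|z_n|^n\le\Lambda|\Omega|^{\frac1{n+1}}\|z_n\|^n_{n+1}.$$
This is the first half of \eqref{est1}. The second half is Poincar\'e's inequality $\|U_n\|_p\le d\|\nabla U_n\|_p$ raised to the power $\frac1n$.

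The choice $\phi=T_{-k}^k(U_n)$ with $k=t^n$ gives \eqref{est2}.

Finally, $g_n\in W_0^{1,p}(\Omega)$ because it is a Lipschitz function of $U_n$ vanishing at $0$. Its gradient is zero a.e.\ on $\{u_n\le a\}$. On $\{u_n>a\}$ it has the direction of $z_n$, and
$$|\nabla g_n|=\frac{u_n}{mn}\,\frac{|\nabla U_n|}{U_n}=\frac{u_n}{mn}\left(\frac{|z_n|}{u_n^m}\right)^n.$$
So on this set either $u_n^m\le|z_n|$ or $|\nabla g_n|\le\frac{u_n}{mn}$. In all cases,
$$|u_n|^m|\nabla g_n|\le z_n\cdot\nabla g_n+\frac{|u_n|^{m+1}}{mn}\quad\text{a.e.\ in }\Omega.$$
Multiply by $\varphi$, integrate, and use \eqref{EL} with $\phi=g_n\varphi$ to obtain \eqref{est3}.
\end{proof}

\begin{corollary}\label{c.limit}
Along a subsequence, $u_n\to u$ a.e.\ and $z_n\rightharpoonup z$ weakly in $L^2(\Omega)^N$, where
\begin{equation}\label{limit}
|u|^mu\in BV(\Omega),\qquad-\dv z=f,\qquad|z|\le|u|^m\ \text{ a.e.},\qquad\|u\|^m_\infty=\Lambda.
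\end{equation}
Moreover, for all $a>0$ and all $0\le\varphi\in C^1_c(\R^N)$,
\begin{equation}\label{key}
a^m\int_{\R^N}\varphi\,|D(u-a)^+|\le P\big((u-a)^+,\varphi\big).
\end{equation}
\end{corollary}

\begin{proof}
\textbf{Step 1: compactness.} By \eqref{est1}, the sequence $z_n$ is bounded in $L^2(\Omega)^N$, and $\limsup_n\|u_n\|_r<\infty$ for every $r<\infty$. Put $V_n=|u_n|^mu_n$. Since $mn\ge m+1$, the function $(V_n-a^{m+1})^+$ is a Lipschitz function of $U_n$. Taking $\varphi=1$ on $\Omega$ in \eqref{est3} gives
$$\frac1{m+1}\int_\Omega\big|\nabla(V_n-a^{m+1})^+\big|\le\|f\|_{3/2}\|u_n\|_3+\frac1{mn}\int_\Omega|u_n|^{m+1}\le C$$
for large $n$, with $C$ independent of $n$ and $a$. Letting $a\to0$, we see that $V_n^+$ is bounded in $BV(\Omega)$. By symmetry, so is $V_n^-$.

Thus, along a subsequence, $u_n\to u$ a.e., hence in $L^r(\Omega)$ for every $r<\infty$, and $|u|^mu\in BV(\Omega)$. We may also assume that $z_n\rightharpoonup z$ in $L^2(\Omega)^N$. Then \eqref{EL} gives $-\dv z=f$.

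\smallskip
\textbf{Step 2: pointwise bounds.} If $F_n\rightharpoonup F$ weakly in $L^1$, then
\begin{equation}\label{sup}
\|F\|_\infty\le\liminf_n\|F_n\|_{n+1},
\end{equation}
because $|\int_EF_n|\le|E|^{\frac n{n+1}}\|F_n\|_{n+1}$ for every measurable $E\subset\Omega$. With $F_n=|u_n|^m$, this and \eqref{est1} give $|u|^m\le\Lambda$.

For all but countably many $t>0$ the set $\{|u|^m=t\}$ is negligible, and then $z_n\chi_{\{|u_n|^m<t\}}\rightharpoonup z\chi_{\{|u|^m<t\}}$. By \eqref{est2} and \eqref{sup}, $|z|\le t$ a.e.\ on $\{|u|^m<t\}$. Using a countable dense set of such $t$, we get $|z|\le|u|^m$. Since $-\dv z=f$ implies $\Lambda\le\|z\|_\infty$, the proof of \eqref{limit} is complete.

\smallskip
\textbf{Step 3: proof of \eqref{key}.} The left-hand side of \eqref{est3} is at least $a^m\int_{\R^N}\varphi|\nabla g_n|$. Since $g_n\to(u-a)^+$ in $L^3(\R^N)$, the right-hand side tends to $P((u-a)^+,\varphi)$. Lower semicontinuity gives \eqref{key}.
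\end{proof}

\section{Proof of Theorem \ref{teo}}\label{s.proof}

\subsection{The upper bound for the flux}
We first transfer the inequality $|z|\le|u|^m$, known only almost everywhere, to the singular part of the derivative and to the boundary. Computing pairings and normal traces by mollification is a standard device (see \cite{CF,CDC,CP}), and we include the argument in full.

\begin{lemma}\label{l.upper}
Let $u\in L^\infty(\Omega)$ with $V=|u|^mu\in BV(\Omega)$, and let $z$ satisfy $|z|\le|u|^m$ and $-\dv z=f$. Then
\begin{equation}\label{upbd}
|[z,\nu]|\le|u^\Omega|^m\quad\Hn\text{-a.e.\ on }\partial\Omega.
\end{equation}
Moreover, there is a Borel vector field $\zeta$ with
\begin{equation}\label{upint}
|\zeta|\le\tfrac12\big(|u^\vee|^m+|u^\wedge|^m\big)\quad|DV|\text{-a.e.\ in }\Omega
\end{equation}
such that, for every $g=\Phi(V)\chi_\Omega$ with $\Phi$ as in {\rm(B3)} and every $\varphi\in C_c^1(\R^N)$,
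\begin{equation}\label{repr}
P(g,\varphi)=\int_\Omega\varphi\,\zeta\cdot Dg-\int_{\partial\Omega}\varphi\,g^\Omega[z,\nu]\dH.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be the finite measure equal to $|DV|$ on $\Omega$ and to $\Hn$ on $\partial\Omega$. Along a sequence $\delta\to0$, the uniformly bounded fields $\rho_\delta*z$ converge weakly$^*$ in $L^\infty(\lambda)^N$ to some $\zeta$. Since $|\rho_\delta*z|\le\rho_\delta*|u|^m$, formula \eqref{moll} gives \eqref{upint}, and also $|\zeta|\le\frac12|u^\Omega|^m$ on $\partial\Omega$.

Put $g_\delta=\rho_\delta*g$ and apply \eqref{trace} to $\varphi g_\delta$. By Fubini's theorem, $\int_\Omega\varphi z\cdot\nabla g_\delta=\int_{\overline\Omega}\rho_\delta*(\varphi z)\cdot Dg$, so we get
$$P(g_\delta,\varphi)=\int_{\overline\Omega}\rho_\delta*(\varphi z)\cdot Dg-\int_{\partial\Omega}\varphi\,g_\delta\,[z,\nu]\dH.$$
Here $\rho_\delta*(\varphi z)-\varphi\,(\rho_\delta*z)\to0$ uniformly, and $|Dg|\le C\lambda$ by (B1) and (B3). By \eqref{moll}, $g_\delta\to\frac12g^\Omega$ boundedly and $\Hn$-a.e.\ on $\partial\Omega$. In the limit,
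$$P(g,\varphi)=\int_\Omega\varphi\,\zeta\cdot Dg-\int_{\partial\Omega}\varphi\,g^\Omega\Big(\zeta\cdot\nu+\tfrac12[z,\nu]\Big)\dH.$$
Taking $\Phi\equiv1$ and comparing with \eqref{trace}, we find $\zeta\cdot\nu=\frac12[z,\nu]$. This proves both \eqref{upbd} and \eqref{repr}.
\end{proof}

\subsection{Jumps, identification of the flux and boundary condition}

\begin{lemma}\label{l.ident}
Let $u$ and $z$ be given by Corollary \ref{c.limit}. Then $|u^\vee|=|u^\wedge|$ holds $\Hn$-a.e.\ in $\Omega$. Denoting this common value by $|u|$, we have
\begin{equation}\label{ident}
\big(z,DT_a^\infty(u)\big)=|u|^m\,|DT_a^\infty(u)|\quad\text{as measures in $\Omega$, for all }a>0.
\end{equation}
Furthermore, \eqref{sol3} holds.
\end{lemma}

\begin{proof}
Let $V$ and $\zeta$ be as in Lemma \ref{l.upper}, and set $\theta=\zeta\cdot\frac{DV}{|DV|}$ in $\Omega$. Fix $a>0$. The function $g=(u-a)^+$ equals $\Phi(V)$, where
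$$\Phi(s)=\big((s^+)^{\frac1{m+1}}-a\big)^+.$$
By (B2) and (B3), $Dg=c\,DV$ in $\Omega$, with $c>0$ on $\{u^\vee>a\}$ and $c=0$ elsewhere. In particular $\zeta\cdot Dg=\theta|Dg|$. Inserting \eqref{repr} into \eqref{key}, we obtain
$$\int_\Omega\varphi\,(\theta-a^m)\,c\,|DV|+\int_{\partial\Omega}\varphi\,\big(-[z,\nu]-a^m\big)(u^\Omega-a)^+\dH\ge0$$
for all $0\le\varphi\in C^1_c(\R^N)$. The finite measure acting on $\varphi$ is therefore nonnegative, and so are its restrictions to $\Omega$ and to $\partial\Omega$. That is,
$$\theta\ge a^m\quad|DV|\text{-a.e.\ on }\{u^\vee>a\},\qquad-[z,\nu]\ge a^m\quad\Hn\text{-a.e.\ on }\{u^\Omega>a\}.$$

Now let $a$ range over the positive rationals. On the boundary we get $-[z,\nu]\ge(u^\Omega)^m$ where $u^\Omega>0$. Together with \eqref{upbd}, this is \eqref{sol3}.

In $\Omega$ we get $\theta\ge(u^\vee)^m$ where $u^\vee>0$. Changing the signs of $f,u,z,\zeta$ leaves $\theta$ unchanged, so by symmetry $\theta\ge(-u^\wedge)^m$ where $u^\wedge<0$. We have $\max(u^\vee,-u^\wedge)=\max(|u^\vee|,|u^\wedge|)$, and this number is positive $|DV|$-a.e.\ by (B2). In view of \eqref{upint},
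$$\max\big(|u^\vee|^m,|u^\wedge|^m\big)\le\theta\le\tfrac12\big(|u^\vee|^m+|u^\wedge|^m\big)\quad|DV|\text{-a.e.\ in }\Omega.$$
Hence $\theta=|u^\vee|^m=|u^\wedge|^m$ holds $|DV|$-a.e. On $S_u^*=S_V^*$ the measures $|DV|$ and $\Hn$ have the same null sets, so $|u^\vee|=|u^\wedge|$ holds $\Hn$-a.e.\ in $\Omega$. Finally, \eqref{repr} gives $(z,Dg)=\theta|Dg|$ in $\Omega$. This is \eqref{ident}, because $T_a^\infty(u)=g+a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo}]
Take $u$ and $z$ from Corollary \ref{c.limit}. Since $f\ge0$, we have $u\ge0$. Let $w=z/u^m$ where $u>0$, and $w=0$ elsewhere. By \eqref{limit}, $\|w\|_\infty\le1$, $z=u^mw$, $\|u\|_\infty^m=\Lambda$, and \eqref{sol1} holds. Also $u^{m+1}\in BV(\Omega)$, so that $u\in TBV(\Omega)$.

Lemma \ref{l.ident} gives \eqref{sol3}. As $u\ge0$, it also gives $\Hn(S_u^*)=0$, so $u\in DTBV^+(\Omega)$. Since there are no jumps and $|DT_a^\infty(u)|$ is concentrated on $\{u^\vee>a\}$, the chain rule (B3) turns \eqref{ident} into \eqref{sol2}.
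\end{proof}

\section{The case of a sign-changing datum}\label{s.sign}

The general case needs no further argument.

\begin{theorem}\label{teosign}
Let $m>0$ and $f\in L^{N,\infty}(\Omega)$. There exist $u\in TBV(\Omega)\cap L^\infty(\Omega)$, with $|u|^mu\in BV(\Omega)$ and $|u|\in DTBV^+(\Omega)$, and $w\in L^\infty(\Omega)^N$, with $\|w\|_\infty\le1$, such that $z=|u|^mw$ satisfies $-\dv z=f$ and
\begin{gather}
\big(z,DT(u)\big)=|u|^m|DT(u)|\quad\text{in $\Omega$, for }T\in\{T_a^\infty,\,T_{-\infty}^{-a}\}\text{ and all }a>0,\label{sg2}\\
[z,\nu]=-|u^\Omega|^m\sign u^\Omega\quad\Hn\text{-a.e.\ on }\partial\Omega.\label{sg3}
\end{gather}
At $\Hn$-a.e.\ point of $S_u^*$ one has $u^\wedge=-u^\vee$. Moreover $\|u\|_\infty^m=\Lambda$, so $u\not\equiv0$ unless $f\equiv0$.
\end{theorem}

\begin{proof}
Take $u$ and $z$ from Corollary \ref{c.limit}, and let $w=z/|u|^m$ where $u\ne0$ and $w=0$ elsewhere. Apply Lemma \ref{l.ident} to $(u,z)$ and, by symmetry, to $(-u,-z)$. Since $T_{-\infty}^{-a}(u)=-T_a^\infty(-u)$, we get \eqref{sg2}, and also \eqref{sg3} on $\{u^\Omega\neq0\}$. On $\{u^\Omega=0\}$, formula \eqref{sg3} follows from \eqref{upbd}. The equality $|u^\vee|=|u^\wedge|$ gives the statement on $S_u^*$ and shows that $\Hn(S^*_{|u|})=0$. The remaining claims follow from \eqref{limit} and (B3).
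\end{proof}

The notion used in \cite[Definition 6.1]{BOPS} is more restrictive. It can be phrased as follows.

\begin{defin}\label{defsign}
We call $u\in L^\infty(\Omega)$ a \emph{jump-free solution} of \eqref{prob} if $u^+,u^-\in DTBV^+(\Omega)$ and there is a field $z=|u|^mw$, with $\|w\|_\infty\le1$ and $-\dv z=f$, such that both pairs $(u^+,z)$ and $(u^-,-z)$ satisfy \eqref{sol2} and \eqref{sol3}.
\end{defin}

By (B3), the function in Theorem \ref{teosign} is a jump-free solution as soon as $\Hn(S_u^*)=0$. According to \cite[Theorem 6.3]{BOPS}, a jump-free solution exists for every $f\in L^{N,\infty}(\Omega)$. We now show that this is not so.

\section{A counterexample and a remark}\label{s.example}

Let $\Sigma_k=\{|x|=k\}$, and consider
$$\Omega=\{1<|x|<3\},\qquad z_0(x)=\cos(\pi|x|)\frac{x}{|x|},\qquad f=-\dv z_0\in C^\infty(\overline\Omega).$$
The sphere $\Sigma_2$ divides $\Omega$ into $A^-=\{1<|x|<2\}$ and $A^+=\{2<|x|<3\}$. In both open shells $|z_0|<1$. The field $z_0$ is the inner unit normal on $\partial A^+$ and the outer unit normal on $\partial A^-$.

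\begin{proposition}\label{p.counter}
For these $\Omega$ and $f$, and for all $N\ge2$ and $m>0$, problem \eqref{prob} has no solution in the sense of Definition \ref{defsign}.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a solution, with field $z$. We use Anzellotti's Green formula \cite{A}: for every bounded $g\in BV(\Omega)$ one has $|(z,Dg)|\le\|z\|_\infty|Dg|$ and
\begin{equation}\label{green}
\int_\Omega fg=\int_\Omega(z,Dg)-\int_{\partial\Omega}g^\Omega[z,\nu]\dH.
\end{equation}
Since $z_0$ is smooth near $\overline\Omega$, every $g\in BV(\Omega)$ also satisfies
\begin{equation}\label{calib}
\int_\Omega fg=\int_{\overline\Omega}z_0\cdot Dg\le|Dg|(\R^N).
\end{equation}
Each step below applies equally to $(-f,-z_0,-u,-z)$, with $A^+$ and $A^-$ exchanged and $\Sigma_3$ and $\Sigma_1$ exchanged.

\smallskip
\textbf{Step 1: $|u|\le1$.} Let $g_a=(u-a)^+$. By \eqref{green}, \eqref{sol2} and \eqref{sol3}, for a.e.\ $a>0$,
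\begin{equation}\label{energy}
\int_\Omega fg_a=\frac1{m+1}\int_\Omega\big|DT_a^\infty(u)^{m+1}\big|+\int_{\partial\Omega}g_a^\Omega\big((u^+)^\Omega\big)^m\dH\ge a^m|Dg_a|(\R^N).
\end{equation}
Comparing with \eqref{calib}, we get $g_a=0$ for $a>1$. Letting $a\to0$ in the equality shows that $(u^+)^{m+1}\in BV(\Omega)$. The same holds for $-u$. Thus $|u|\le1$, $|z|\le1$ and $|u|^mu\in BV(\Omega)$, so Lemma \ref{l.upper} applies.

\smallskip
\textbf{Step 2: $u^\Omega=1$ on $\Sigma_3$.} Taking $g=\chi_{A^+}$ in \eqref{calib} and \eqref{green} gives
$$\Hn(\Sigma_2)+\Hn(\Sigma_3)=\int_{A^+}f\le\Hn(\Sigma_2)-\int_{\Sigma_3}[z,\nu]\dH.$$
By \eqref{upbd}, $|[z,\nu]|\le|u^\Omega|^m\le1$. Hence $[z,\nu]=-1$ and $|u^\Omega|=1$ hold $\Hn$-a.e.\ on $\Sigma_3$. Where $u^\Omega=-1$, the boundary condition would require $[z,\nu]=1$. So $u^\Omega=1$ on $\Sigma_3$, and $g_a\not\equiv0$ for every $a<1$.

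\smallskip
\textbf{Step 3: $u=1$ in $A^+$.} Choose a sequence $a\uparrow1$ along which \eqref{energy} holds and $g_a/|Dg_a|(\R^N)$ converges, in $L^1$ and a.e., to some $\gamma\ge0$. Then $\gamma=0$ a.e.\ on $\{u<1\}$. By lower semicontinuity, \eqref{energy} and \eqref{calib},
$$|D\gamma|(\R^N)\le1\le\int_\Omega f\gamma=\int_{\overline\Omega}z_0\cdot D\gamma.$$
It follows that $\gamma\not\equiv0$, that $D\gamma=z_0|D\gamma|$, and that $D\gamma$ vanishes where $|z_0|<1$. So $\gamma$ equals a constant $c_\pm\ge0$ on each of the connected sets $A^\pm$. On $\Sigma_1$ we have $D\gamma=-c_-z_0\Hn$, which forces $c_-=0$. Therefore $c_+>0$, and $u=1$ a.e.\ in $A^+$.

\smallskip
In the same way, $u=-1$ a.e.\ in $A^-$. But then $u^+=\chi_{A^+}$ jumps across $\Sigma_2$, which contradicts $u^+\in DTBV^+(\Omega)$.
\end{proof}

\begin{remark}
In this example the pair $u=\chi_{A^+}-\chi_{A^-}$, $z=z_0$ has all the properties listed in Theorem \ref{teosign}. It also locates the gap in \cite[Lemma 6.8]{BOPS}. That proof reuses Step 3 of \cite[Lemma 5.3]{BOPS}, where the normal component of $z$ at a jump is bounded by the smaller one-sided limit of $T_a^\infty(u)^m$. Such a bound relies on $|z|\le T_a^\infty(u)^m$, which is true when $u\ge0$ but may fail on $\{u<-a\}$. On $\Sigma_2$, for $0<a<1$, the normal component is $1$ while the smaller limit is $a^m$. The results of \cite{BOPS} for nonnegative data are not affected.
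\end{remark}

\end{document}
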